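\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\ZTH{\mathcal Z(\Theta)}
\def\A{\mathcal A}
\def\I{\mathcal I}
\def\one{\mathbf 1}
\def\dd{\partial\bar\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Optimal Bounds for Inverses in Quotient Algebras of $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an inner function $\Theta$, let $c_\Theta(t)$ be the supremum of the norms of $1/[f]$ in $H^\infty/\Theta H^\infty$ over all $f$ with $\|f\|_\infty\le1$ and $|f|\ge t$ on the zeros of $\Theta$. Let $\eta_\Theta(t)$ be the infimum of $|\Theta|$ at pseudohyperbolic distance at least $t$ from these zeros. Borichev, Nicolau, Ouna\"ies and Thomas proved that $c_\Theta(t)\to1$ as $t\to1$ if and only if $\eta_\Theta(t)\to1$. We find, up to absolute constants, the best bound for $c_\Theta(t)-1$ in terms of the number $\eta_\Theta(t)$, over the whole range of this number. We also find the best rate of convergence of $c_\Theta$ to $1$ for every prescribed concave rate of convergence of $\eta_\Theta$. The main tool is an estimate of the angle between two model spaces by the area of a plane set.
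\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\Theta$ is a non-constant inner function in the unit disc $\D$, $\ZTH$ is its zero set, and $[f]$ is the class of $f\in H^\infty$ in the Banach algebra $H^\infty/\Theta H^\infty$. We write $\varphi_a(z)=(a-z)/(1-\bar az)$, $\rho(z,a)=|\varphi_a(z)|$, and $\rho(z,\emptyset)=1$. For $0<t<1$ set
\begin{align*}
\eta_\Theta(t)&=\inf\{|\Theta(z)|:\rho(z,\ZTH)\ge t\},\\
c_\Theta(t)&=\sup\{\|[f]^{-1}\|:\|f\|_\infty\le1,\ |f|\ge t\text{ on }\ZTH\},
\end{align*}
where $\|[f]^{-1}\|=\infty$ if $[f]$ is not invertible. The Schwarz lemma gives $\eta_\Theta(t)\le t$.

P.~Gorkin, R.~Mortini and N.~Nikolski \cite{GMN} showed that $c_\Theta$ is finite on $(0,1)$ exactly when $\eta_\Theta$ is positive there. Their estimate (see also \cite[Theorem 2]{NV}) is
\begin{equation}\label{gmn}
\frac1{\eta_\Theta(t)}\le c_\Theta(t)\le\frac{C}{\eta_\Theta(t/3)^2}\log\frac1{\eta_\Theta(t/3)}.
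\end{equation}
The threshold below which $c_\Theta$ is infinite was studied in \cite{NV,BNT}. The upper bound in \eqref{gmn} never approaches $1$. The behavior at that end is the subject of the paper \cite{BNOT} by A.~Borichev, A.~Nicolau, M.~Ouna\"ies and P.~J.~Thomas. They say that $\Theta$ has the \emph{Sharp Invertibility Property} (SIP) if $c_\Theta(t)\to1$ as $t\to1$, and their main theorem states that the SIP is equivalent to $\eta_\Theta(t)\to1$. No rate is given, and the proof uses $\eta_\Theta$ at an auxiliary radius smaller than $t$.

Our first result contains both theorems, and is optimal for every value of $\eta_\Theta(t)$. Put
\[
\Lambda(\eta)=\frac{\log(e/\eta)}{\eta\,\log\bigl(e/(1-\eta)\bigr)},\qquad 0<\eta<1.
\]
This function decreases from $\infty$ to $0$.

\begin{theorem}\label{main}
There are absolute constants $C,c>0$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] If $\Theta$ is inner, $0<t<1$ and $\eta=\eta_\Theta(t)>0$, then
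\[
1/\eta\le c_\Theta(t)\le1+C\Lambda(\eta).
\]
If $\eta_\Theta(t)=0$, then $c_\Theta(t)=\infty$.
\item[{\rm (b)}] For every $\eta\in(0,1)$ there are $\Theta$ and $t$ such that $\eta_\Theta(t)\ge\eta$ and $c_\Theta(t)\ge1+c\Lambda(\eta)$.
\end{itemize}
\end{theorem}

The lower bound in (a) is the one in \eqref{gmn}, and is attained by $\Theta(z)=z$. In the upper bound, the radius $t/3$ has become $t$ and the exponent $2$ has become $1$. As $\eta\to1$, the optimal bound for $c_\Theta(t)-1$ is of order $1/\log\frac1{1-\eta}$.

Much more can be said if we know how fast $\eta_\Theta$ tends to $1$. Set
\[
\omega_\Theta(\delta)=1-\eta_\Theta(1-\delta),\qquad\gamma_\Theta(\delta)=1-1/c_\Theta(1-\delta).
\]
By a \emph{modulus} we mean a continuous, concave, non-decreasing function $\omega$ on $[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$. For any non-decreasing $\omega$ we write
\[
\omega^*(\delta)=\delta\int_\delta^1\frac{\omega(s)}{s^2}\,ds.
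\]
All constants implied by $\lesssim$ and $\asymp$ are absolute.

\begin{theorem}\label{rate}
\phantom{A}
\begin{itemize}
\item[{\rm (a)}] For every inner function $\Theta$ and $0<\delta\le1/2$,
\[
\omega_\Theta(\delta)\le\gamma_\Theta(\delta)\lesssim\omega_\Theta^*(\delta).
\]
\item[{\rm (b)}] For every modulus $\omega$ there is an interpolating Blaschke product $\Theta$ with $\omega_\Theta\asymp\omega$ on $(0,1)$ and $\gamma_\Theta\asymp\omega^*$ on $(0,1/2]$.
\end{itemize}
\end{theorem}

The following corollary is immediate.

\begin{corollary}
Let $\omega$ be a modulus. The conditions $\omega_\Theta=O(\omega)$ and $\gamma_\Theta=O(\omega)$ at $0$ are equivalent for all inner $\Theta$ if and only if $\omega^*=O(\omega)$.
\end{corollary}

Thus, for $0<\alpha<1$, we have $c_\Theta(t)=1+O((1-t)^\alpha)$ if and only if $\eta_\Theta(t)=1-O((1-t)^\alpha)$. For $\alpha=1$ exactly one logarithm can be lost. In particular, the natural guess $\gamma_\Theta\asymp\omega_\Theta$ is false.

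The argument in \cite{BNOT} rests on a theorem of P.~Jones \cite{J}; see also \cite{U}. Under the assumption $\max(|f|,|\Theta|)\ge1-\eps$, it yields $\|[f]^{-1}\|\le1+O(1/\log(1/\eps))$. We replace it by the next result. For $\|f\|_\infty\le1$, let $\A(f,\Theta)$ be the area of the set
\[
\mathcal R(f,\Theta)=\bigcup_{z\in\D}\,[0,1-|f(z)|^2]\times[0,1-|\Theta(z)|^2].
\]

\begin{theorem}\label{area}
There is an absolute constant $C_0$ such that, for every inner $\Theta$ and $\|f\|_\infty\le1$,
\[
1-\|[f]^{-1}\|^{-2}\le C_0\,\A(f,\Theta).
\]
\end{theorem}

If $\max(|f|,|\Theta|)\ge1-\eps$, the area is at most $4\eps$, so that $\|[f]^{-1}\|\le1+O(\eps)$. If $(1-|f|^2)(1-|\Theta|^2)\le\eps$, the area is at most $\eps\log(e/\eps)$. Both orders are attained: the first by a constant $f$, the second by the example in Section~\ref{cantor} with $\omega(s)=s$.

For inner $f$, Theorem~\ref{area} estimates the norm of a product of two Hankel operators. It is therefore related to the compactness criteria in \cite{ACS,Z}. Its hypothesis is close in spirit to the direct comparison bumps of \cite{RS}, and Lemma~\ref{embed} below adapts the bilinear embedding theorem of F.~Nazarov, S.~Treil and A.~Volberg \cite{NTV} to Green potentials.

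The paper is organized as follows. Theorem~\ref{area} is proved in Section~\ref{angle}. Section~\ref{growth} contains the proof of Theorem~\ref{rate}(a), and Section~\ref{single} that of Theorem~\ref{main}(a). The examples for both parts (b) are in Section~\ref{examples}. The classical facts on $H^\infty$ that we use can be found in \cite{Ga}.

\section{The angle between two model spaces}\label{angle}

Let $K_\Theta=H^2\ominus\Theta H^2$, and let $T_{\bar f}$ be the adjoint of multiplication by $f$ on $H^2$. Sarason's theorem \cite{S} says that $\|[g]\|=\|T_{\bar g}|K_\Theta\|$ for $g\in H^\infty$. Hence, if $[f]$ is invertible,
\begin{equation}\label{test}
\|k\|_2\le\|[f]^{-1}\|\,\|T_{\bar f}k\|_2\le\|[f]^{-1}\|\,\|fk\|_2,\qquad k\in K_\Theta.
\end{equation}

For a function $\mu$ on $\D$ put
\[
G[\mu](z)=\frac2\pi\int_\D\mu(w)\log\frac1{\rho(z,w)}\,dA(w),\qquad\I[\mu]=G[\mu](0).
\]
If $\mu$ is bounded and locally Lipschitz, then $G[\mu]$ is $C^2$ in $\D$, tends to $0$ at $\partial\D$, and satisfies $-\dd G[\mu]=\mu$. The Littlewood--Paley formula reads $\langle k,h\rangle=k(0)\overline{h(0)}+\I[k'\overline{h'}]$. The Riesz decomposition gives
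\begin{equation}\label{riesz}
F\ge0,\quad-\dd F\ge\mu\ge0\quad\Longrightarrow\quad G[\mu]\le F.
\end{equation}

\begin{lemma}\label{level}
If $\|f\|_\infty\le1$, $u=1-|f|^2$ and $\lambda>0$, then
\[
G\bigl[|f'|^2\one_{\{u\le\lambda\}}\bigr]\le8\lambda\min(\lambda,u).
\]
\end{lemma}

\begin{proof}
Apply \eqref{riesz} to $F=\lambda u/(\lambda+u)$, for which
\[
-\dd F=\frac{\lambda^2(\lambda+2-u)}{(\lambda+u)^3}|f'|^2\ge\frac{|f'|^2}{8\lambda}\one_{\{u\le\lambda\}}.\qedhere
\]
\end{proof}

In the next three lemmas $f$ and $\Theta$ are non-constant finite Blaschke products. We write $\A=\A(f,\Theta)$ and
\[
u=1-|f|^2=G[|f'|^2],\qquad v=1-|\Theta|^2=G[|\Theta'|^2],
\]
and we put $\tau=|f'\Theta'|$, $M=G[\tau]$. Note that $uv\le\A$ and $M^2\le uv$, and that $u/v$ and $v/u$ are bounded.

\begin{lemma}\label{testing}
There is a number $B\asymp\A$ such that
\[
G[u|\Theta'|^2]\le Bv,\qquad G[M\tau/u]\le Bv,\qquad M^2\le Buv,
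\]
and the same holds with the roles of $f$ and $\Theta$ exchanged.
\end{lemma}

\begin{proof}
Let $\psi(x)$ be the length of the vertical section of $\mathcal R(f,\Theta)$ at $x$. Then $v\le\psi(x)$ on $\{u>x\}$, and Lemma~\ref{level} gives
\[
G[u|\Theta'|^2]=\int_0^1G\bigl[|\Theta'|^2\one_{\{u>x\}}\bigr]\,dx\le8\A v.
\]

Let $\mathcal D$ be the set of pairs $(\kappa,\lambda)$ of powers of $2$ for which
\[
E_{\kappa,\lambda}=\{\kappa/2<u\le\kappa,\ \lambda/2<v\le\lambda\}
\]
is not empty. The rectangles $(\kappa/4,\kappa/2]\times(\lambda/4,\lambda/2]$ are disjoint and lie in $\mathcal R(f,\Theta)$, so $\sum_{\mathcal D}\kappa\lambda\le16\A$. By Lemma~\ref{level} and the Cauchy--Schwarz inequality, $G[\tau\one_{E_{\kappa,\lambda}}]\le8\kappa\lambda$. This potential is continuous, vanishes on $\partial\D$, and is harmonic off $\overline{E_{\kappa,\lambda}}$. Since $u$ and $v$ are superharmonic, the maximum principle gives
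\[
G[\tau\one_{E_{\kappa,\lambda}}]\le16\min(\kappa\lambda,\kappa v,u\lambda)\quad\text{in }\D.
\]
Consequently $G[\tau u^{-1}\one_{E_{\kappa,\lambda}}]\le32v$. On $E_{\kappa,\lambda}$ we also have
\[
M\le16\sum_{(\kappa',\lambda')\in\mathcal D}\min(\kappa'\lambda',\kappa'\lambda,\kappa\lambda').
\]
If $\kappa=2^i\kappa'$ and $\lambda=2^j\lambda'$, the last minimum equals
\[
2^{\min(0,i,j)-\max(0,i+j)}\max(\kappa\lambda,\kappa'\lambda')\le2^{-\max(|i|,|j|)}(\kappa\lambda+\kappa'\lambda').
\]
Summing over both pairs, we get $G[M\tau/u]\lesssim\A v$.

Finally, fix $z\in\D$ and let $x=M(z)/u(z)$. The function $M^2/u-2xM+x^2u$ has a minimum at $z$, whence $\dd(M^2/u)\ge-2M\tau/u$ there. Since $M^2/u\le v$ vanishes on $\partial\D$, it follows that $M^2/u\le2G[M\tau/u]\lesssim\A v$.
\end{proof}

Fix unit vectors $k\in K_\Theta$ and $h\in K_f$. They are analytic across $\partial\D$. Set
\[
p=G[|k'|^2],\quad m=G[|k'\Theta'|],\quad q=G[|h'|^2],\quad n=G[|h'f'|].
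\]
Then $p(0),q(0)\le1$, $m^2\le pv$ and $n^2\le qu$.

\begin{lemma}\label{split}
There are functions $r_k,r_h\ge0$ with $\I[r_k^2]\le1$ and $\I[r_h^2]\le1$ such that
\[
|k'|\le\frac mv|\Theta'|+\sqrt v\,r_k,\qquad|h'|\le\frac nu|f'|+\sqrt u\,r_h.
\]
\end{lemma}

\begin{proof}
Let $m_0=G[k'\overline{\Theta'}]$ and $\beta=m_0/v$, so that $|\beta|\le m/v$. Since $k\in K_\Theta$, the harmonic extension of $k\overline\Theta|\partial\D$ is antianalytic. The function $m_0$ is this extension minus $k\overline\Theta$. Hence $\partial m_0=-k'\overline\Theta$, and
\[
v\,\partial\beta=-\overline\Theta(k'-\beta\Theta').
\]
Put $F=p-|m_0|^2/v$, so that $0\le F\le p$. For every $x\in\C$,
\[
G[|k'-x\Theta'|^2]=F+v|\beta-x|^2.
\]
Apply $-\dd$ at a point $z$, with $x=\beta(z)$. We obtain
\[
-\dd F\ge|k'-\beta\Theta'|^2+v|\partial\beta|^2=|k'-\beta\Theta'|^2/v.
\]
By \eqref{riesz} we may take $r_k=|k'-\beta\Theta'|/\sqrt v$. The case of $h$ is the same.
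\end{proof}

\begin{lemma}\label{embed}
We have
\[
\I\Bigl[\frac{m^2}{v^2}u|\Theta'|^2\Bigr]\le4B,\qquad\I\Bigl[\frac{n^2}{u^2}v|f'|^2\Bigr]\le4B,\qquad\I\Bigl[\frac{mn}{uv}\tau\Bigr]\le16\sqrt B.
\]
\end{lemma}

\begin{proof}
We use the following remark. If $F=\min_xF_x$, all these functions are $C^2$, and $x$ is a minimizer at $z$, then $-\dd F(z)\ge-\dd F_x(z)$.

Let $\sigma=u|\Theta'|^2/B$, so that $G[\sigma]\le v$. For $x\in\R$ put
\[
F_x=G\bigl[(|k'|-x|\Theta'|)^2+x^2\sigma\bigr]=p-2xm+x^2(v+G[\sigma]).
\]
The minimum $F$ lies between $0$ and $p$, and is attained at $x=m/(v+G[\sigma])\ge m/(2v)$. Thus $-\dd F\ge\sigma m^2/(4v^2)$, and \eqref{riesz} gives the first inequality. The second is symmetric.

Now let $\tau_0=\tau/(2\sqrt B)$, $M_0=G[\tau_0]$, and
\[
V=v+3G[M_0\tau_0/u],\qquad U=u+3G[M_0\tau_0/v].
\]
By Lemma~\ref{testing}, $M_0^2\le uv/4$, $v\le V\le2v$ and $u\le U\le2u$. For $x,y\in\R$ put
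\begin{align*}
F_{x,y}&=G\bigl[(|k'|-x|\Theta'|)^2+(|h'|-y|f'|)^2\bigr]\\
&\qquad+G\bigl[\tau_0(2xy+3x^2M_0/u+3y^2M_0/v)\bigr]\\
&=p+q-2xm-2yn+x^2V+2xyM_0+y^2U.
\end{align*}
The quadratic part is at least $(x^2v+y^2u)/2$. Therefore $F=\min F_{x,y}$ is $C^2$, and
\[
p+q\ge F\ge p+q-2m^2/v-2n^2/u\ge-(p+q).
\]
The minimizer satisfies $m=xV+yM_0$ and $n=xM_0+yU$. Since $M_0^2\le UV$,
\begin{align*}
\frac{2mn}{UV}&=2xy+2xy\frac{M_0^2}{UV}+2x^2\frac{M_0}U+2y^2\frac{M_0}V\\
&\le2xy+3x^2\frac{M_0}u+3y^2\frac{M_0}v.
\end{align*}
Hence $-\dd F\ge\tau_0mn/(2uv)$. Applying \eqref{riesz} to $F+p+q$, which is at most $4$ at the origin, we get $\I[\tau_0mn/(uv)]\le8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
First let $f$ and $\Theta$ be as above. We have $|k(0)|^2\le v(0)$ and $|h(0)|^2\le u(0)$. Multiply the two inequalities of Lemma~\ref{split}, and use Lemma~\ref{embed} and the Cauchy--Schwarz inequality:
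\[
|\langle k,h\rangle|\le\sqrt\A+\I[|k'h'|]\le2\sqrt\A+20\sqrt B\le\sqrt{C_0\A}.
\]
Since $I-T_fT_{\bar f}$ is the orthogonal projection onto $K_f$, this means that
\[
\|T_{\bar f}k\|_2^2\ge(1-C_0\A)\|k\|_2^2,\qquad k\in K_\Theta.
\]
If $C_0\A<1$, then $f$ and $\Theta$ have no common zero, so $[f]$ is invertible. Sarason's theorem gives $\|[f]^{-1}\|\le(1-C_0\A)^{-1/2}$.

In the general case we may assume that $C_0\A(f,\Theta)<1$. By Frostman's theorem there is a Blaschke product within $1/j$ of $\Theta$ in norm. Taking partial products, we find finite Blaschke products $\Theta_j\to\Theta$ locally uniformly, with $1-|\Theta_j|^2\le1-|\Theta|^2+2/j$. By Carath\'eodory's theorem there is a non-constant finite Blaschke product $f_j$ with $|f_j-f|\le1/j$ on the compact set
\[
\{|z|\le1-1/j\}\cup\{1-|\Theta_j|^2\ge1/j\}.
\]
Then $\mathcal R(f_j,\Theta_j)$ lies in the union of $\mathcal R(f,\Theta)+(2/j,2/j)$ and two strips of width $2/j$ along the axes. Thus $\A(f_j,\Theta_j)\le\A(f,\Theta)+4/j$. For large $j$ we obtain solutions of $f_jg_j+\Theta_jh_j=1$ with
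\[
\limsup_j\|g_j\|_\infty\le(1-C_0\A(f,\Theta))^{-1/2}.
\]
Since $\|h_j\|_\infty\le1+\|g_j\|_\infty$, a normal family argument finishes the proof.
\end{proof}

\section{Sharp Invertibility and the rate of growth}\label{growth}

We write $d=\log\frac{1+\rho}{1-\rho}$ for the hyperbolic distance. The Schwarz--Pick lemma implies that, for $\|g\|_\infty\le1$,
\begin{equation}\label{sp}
\frac{1-|g(z)|}{1+|g(z)|}\le e^{d(z,w)}\,\frac{1-|g(w)|}{1+|g(w)|}.
\end{equation}

For completeness we first recall why
\begin{equation}\label{moeb}
\|[\varphi_w]^{-1}\|\ge1/|\Theta(w)|.
\end{equation}
By conformal invariance we may take $w=0$. The function $k=1-\overline{\Theta(0)}\Theta\in K_\Theta$ satisfies $\|k\|_2^2=k(0)=1-|\Theta(0)|^2$. Hence $\|T_{\bar z}k\|_2=|\Theta(0)|\,\|k\|_2$, and \eqref{test} applies. Inequality \eqref{moeb} gives $c_\Theta(t)\ge1/\eta_\Theta(t)$, which is the lower bound in both theorems.

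\begin{proof}[Proof of Theorem \ref{rate}(a)]
Since $\omega_\Theta(s)\ge s$, we have $\omega_\Theta^*(\delta)\ge\delta\log2$. So we may assume that $\delta<1/8$. We may also assume that $\ZTH\ne\emptyset$, since otherwise $\omega_\Theta\equiv1$. Let $\|f\|_\infty\le1$ and $|f|\ge1-\delta$ on $\ZTH$. By \eqref{sp},
\[
1-|f(z)|^2\le\frac{8\delta}{1-\rho(z,\ZTH)}.
\]
If $1-|f(z)|^2\ge x>8\delta$, it follows that $1-|\Theta(z)|^2\le2\omega_\Theta(8\delta/x)$. Therefore
\[
\A(f,\Theta)\le8\delta+2\int_{8\delta}^1\omega_\Theta(8\delta/x)\,dx\le8\delta+16\,\omega_\Theta^*(\delta).
\]
Theorem~\ref{area} gives the result.
\end{proof}

\section{Proof of Theorem \ref{main}(a)}\label{single}

Fix $t$ with $\eta=\eta_\Theta(t)>0$, and $f$ with $\|f\|_\infty\le1$ and $|f|\ge t$ on $\ZTH$. Then
\begin{equation}\label{P}
|\Theta(z)|<\eta\quad\Longrightarrow\quad\rho(z,a)<t\le|f(a)|\ \text{ for some }a\in\ZTH.
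\end{equation}
By the Schwarz--Pick lemma, $|\Theta|\ge\eta$ at every zero of $f$. We write $D_\rho(z,r)$ for pseudohyperbolic discs. The upper bound will follow from Propositions~\ref{small} and~\ref{large}. Both use the next lemma, which lets us keep the radius $t$.

\begin{lemma}\label{zero}
If $|\Theta(z)|<\eta$ and $|f(z)|\le t/100$, then $f$ has exactly one zero $b$ in $D_\rho(z,1/2)$, and $\rho(z,b)\le2|f(z)|$.
\end{lemma}

\begin{proof}
Assume that $z=0$, put $\alpha=f(0)$, and write $\varphi_\alpha(f(w))=wg(w)$ with $\|g\|_\infty\le1$. For the point $a$ in \eqref{P},
\[
1-|g(a)|\le1-\frac{t-|\alpha|}{t(1-t|\alpha|)}=\frac{|\alpha|(1-t^2)}{t(1-t|\alpha|)}.
\]
For $|w|\le1/2$, \eqref{sp} gives
\[
1-|g(w)|\le6\,\frac{1+t}{1-t}\,(1-|g(a)|)\le\frac{24|\alpha|}{t(1-|\alpha|)}<\frac14.
\]
The zeros of $f$ are the solutions of $wg(w)=\alpha$, so Rouch\'e's theorem applies.
\end{proof}

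\begin{proposition}\label{small}
We have $\|[f]^{-1}\|\lesssim L/\eta$, where $L=\log(e/\eta)$.
\end{proposition}

\begin{proof}
Suppose that $|\Theta(z)|\le\eta/2$. Either $|f(z)|>t/100$, or Lemma~\ref{zero} gives $\eta/2\le|\Theta(z)-\Theta(b)|\le4|f(z)|$. In both cases $|f(z)|\ge\eta/100$. By the Corona Theorem, $fg+\Theta g_1=1$ for some $g,g_1\in H^\infty$. We have to estimate $\|[g]\|$.

Let $\sigma=\eta^{-2}|\Theta'|^2\one_{\{|\Theta|\le\eta\}}$. Applying \eqref{riesz} to $\log\frac{1+\eta^2}{\eta^2+|\Theta|^2}$, we get $G[\sigma]\lesssim L$. Hence $\sigma\log(1/|z|)\,dA$ is a Carleson measure of norm $\lesssim L$. Likewise, $|f'|^2\log(1/|z|)\,dA$ has Carleson norm $\lesssim1$. Put
\[
W=\{\eta/4\le|\Theta|\le\eta/2,\ |f|\le1/400\}.
\]

{\bf Claim.} The measure $\sqrt\sigma\,|f|^{-1}\one_W\,dA$ has Carleson norm $\lesssim L$.

For $b\in\D$ let $\ell_b(s)$ be the integral of $\sqrt\sigma\,|dz|$ over the circle $\rho(z,b)=s$. By conformal invariance and the Cauchy--Schwarz inequality,
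\begin{equation}\label{la}
\int_0^r\ell_b(s)^2\,\frac{ds}s\le2\pi\int_{D_\rho(b,r)}\sigma\,dA.
\end{equation}

Consider first $W_1=W\cap\{|f|\le t/100\}$. Lemma~\ref{zero} assigns a zero $b$ of $f$ to each $z\in W_1$. The discs $\Delta_b=D_\rho(b,1/8)$ about these zeros are disjoint and cover $W_1$, and $|f(z)|\ge\rho(z,b)/2$ on $W_1\cap\Delta_b$. Since $|\Theta(b)|\ge\eta$, every circle $\rho(z,b)=s$ contains a point where $|\Theta|\ge\eta$. If this circle meets $W$, then $\ell_b(s)\ge1/2$, and so $\ell_b(s)\le2\ell_b(s)^2$. Thus \eqref{la} gives
\[
\int_{W_1\cap\Delta_b}\frac{\sqrt\sigma}{|f|}\,dA\lesssim(1-|b|)\int_0^{1/8}\ell_b(s)^2\,\frac{ds}s\lesssim\int_{\Delta_b}(1-|z|)\sigma\,dA.
\]
Summing over the discs that meet a Carleson square, we get the Claim for $W_1$.

Now let $z\in W\setminus W_1$. Then $t<1/4$, and we assert that
\[
\int_{D_\rho(z,2t)}\sigma\,dA\gtrsim1.
\]
By \eqref{P}, $\Theta$ has a zero in $D_\rho(z,t)$. Suppose that $|\Theta|>\eta/8$ on some circle of center $z$ and pseudohyperbolic radius $s\in(t,2t)$. Then $\Theta(D_\rho(z,s))$ covers the disc $\{|w|<\eta/8\}$, and the integral is at least $\pi/64$. Otherwise, each of these circles contains a point where $|\Theta|\le\eta/8$ and a point where $|\Theta|\ge\eta/4$. Then $\ell_z(s)\ge1/8$, and \eqref{la} proves the assertion. Consequently, on $W\setminus W_1$,
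\[
\frac{\sqrt{\sigma(z)}}{|f(z)|}\lesssim\frac{\sqrt{\sigma(z)}}t\lesssim(1-|z|)\sigma(z)+\frac1{t^2(1-|z|)}\int_{D_\rho(z,2t)}\sigma\,dA.
\]
The disc $D_\rho(w,2t)$ has area $\asymp t^2(1-|w|)^2$, so Fubini's theorem completes the proof of the Claim.

Fix a smooth function $\chi_0$ on $\C$, equal to $1$ for $|w|\le1/4$ and to $0$ for $|w|\ge1/2$. Put $\chi=\chi_0(\Theta/\eta)$ and
\[
Y=(1-\chi)\frac g\Theta-\chi\frac{g_1}f.
\]
This function is smooth and bounded in $\D$, and has radial limits $g/\Theta$ almost everywhere. Moreover,
\[
\bar\partial Y=-\frac{\bar\partial\chi}{f\Theta}=\frac{\overline{\Theta'}}{\eta^2f}\,\Psi(\Theta/\eta),\qquad\Psi(w)=-\frac{\bar\partial\chi_0(w)}w.
\]
Write $\bar\partial Y=Y_1+Y_2$, where $Y_1=\chi_0(200f)\,\bar\partial Y$. Since $Y_2=0$ where $|f|\le1/800$,
\[
|Y_1|\lesssim\frac{\sqrt\sigma}{\eta|f|}\one_W,\qquad|Y_2|\lesssim\frac{\sqrt\sigma}\eta,\qquad|\partial Y_2|\lesssim\frac{\sigma+|f'|^2}\eta.
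\]
By duality and Stokes' formula,
\[
\|[g]\|=\sup_h\frac1{2\pi}\Bigl|\int_{\partial\D}\frac{gh}\Theta\,dz\Bigr|=\sup_h\lim_{r\to1}\frac1\pi\Bigl|\int_{|z|<r}(Y_1+Y_2)h\,dA\Bigr|,
\]
where $h$ runs over the polynomials with $\|h\|_1\le1$. By the Claim and Carleson's embedding theorem, the contribution of $Y_1$ is $\lesssim L/\eta$. For $Y_2$ we follow Wolff's proof of the Corona Theorem \cite[Chapter VIII]{Ga}. Write $zh=h_1h_2$ with $\|h_j\|_2\le1$. Then
\begin{align*}
\Bigl|\int_{|z|<r}Y_2h\,dA\Bigr|&=2\Bigl|\int_{|z|<r}\partial(zhY_2)\log\frac r{|z|}\,dA\Bigr|\\
&\lesssim\I[|h\,\partial Y_2|]+\I[|h_1Y_2|^2]^{1/2}+\I[|h_2Y_2|^2]^{1/2}\lesssim L/\eta,
\end{align*}
where we used $\I[|h_j'|^2]\le1$ and the embedding theorem again.
\end{proof}

\begin{proposition}\label{large}
If $\eps=1-\eta$ is less than a suitable absolute constant, then $\|[f]^{-1}\|-1\lesssim1/\log(1/\eps)$.
\end{proposition}

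\begin{proof}
Let $u=1-|f|^2$ and $v=1-|\Theta|^2$. We show that $u\lesssim1/\log(1/\eps)$ at every point where $v\ge\sqrt\eps$. This gives $\A(f,\Theta)\lesssim1/\log(1/\eps)$, and Theorem~\ref{area} concludes.

We may assume that the point is $0$. By \eqref{sp}, $1-|\Theta(w)|\ge\sqrt\eps\,(1-|w|)/8$. Hence $|\Theta|<\eta$ and $f\ne0$ in the disc $|w|<1-\eps^{1/3}$. Since $t\ge1-\eps$, Lemma~\ref{zero} shows that $|f|\ge1/200$ in $\Omega=\{|w|<1-\eps^{1/4}\}$. So $u$ is comparable in $\Omega$ to the harmonic function $-\log|f|$. Put $d\nu=dA/(1-|w|^2)$ and $R=\nu(\Omega)\asymp\log(1/\eps)$. The mean value property gives
\begin{equation}\label{mean}
\int_\Omega u\,d\nu\ge c_1Ru(0)
\end{equation}
with an absolute constant $c_1\in(0,1)$.

{\bf Claim.} For $4\eps\le\lambda<1$, the set $E_\lambda=\Omega\cap\{u>\lambda\}$ satisfies $\nu(E_\lambda)\lesssim u(0)/\lambda^2$.

Let $w\in E_\lambda$, and take $a$ as in \eqref{P}. If $\zeta$ lies on the geodesic segment from $w$ to $a$, then
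\[
d(0,f(\zeta))\ge d(0,f(a))-d(\zeta,a)\ge d(w,\zeta).
\]
Follow this segment until $\rho(w,\zeta)=1-\lambda/4$, or until $a$ if that comes first. At the endpoint $|f|\ge1-\lambda/4$, so $u\le\lambda/2$ there. Parametrize the path by hyperbolic length as $\zeta(s)$, $0\le s\le T$, where $T\le\log(8/\lambda)$. Let
\[
J(s)=(1-|\zeta(s)|^2)|f'(\zeta(s))|,\qquad S=\{s:u(\zeta(s))\le\lambda\}.
\]
Since $|(u\circ\zeta)'|\le J$, we have $\int_SJ\,ds\ge\lambda/2$. By the Cauchy--Schwarz inequality,
\[
\lambda^{5/2}\lesssim\int_SJ(s)^2e^{-s/2}\,ds.
\]
By subharmonicity, $J(s)^2$ is at most a constant times the integral of $|f'|^2$ over the disc $d(z,\zeta(s))<1$. On that disc $|s-d(w,z)|<1$. If $s\in S$, then also $u\le11\lambda$ there, by \eqref{sp}. Therefore
\begin{equation}\label{local}
\lambda^{5/2}\lesssim\int_{\{u\le11\lambda\}}K(w,z)|f'(z)|^2\,dA(z),
\end{equation}
where $K=e^{-d/2}\one_{\{d\le\log(8/\lambda)+1\}}$.

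Now $d\nu(w)\le2\log(1/|w|)(1-|w|^2)^{-2}dA(w)$. The invariant means of the superharmonic function $\log(1/|w|)$ over hyperbolic circles centered at $z$ are at most $\log(1/|z|)$. Hence
\[
\int_\D K(w,z)\,d\nu(w)\lesssim\log\frac1{|z|}\int_0^{\log(8/\lambda)+1}e^{-s/2}\sinh s\,ds\lesssim\lambda^{-1/2}\log\frac1{|z|}.
\]
Integrating \eqref{local} over $E_\lambda$ and using Lemma~\ref{level}, we obtain
\[
\lambda^3\nu(E_\lambda)\lesssim\I\bigl[|f'|^2\one_{\{u\le11\lambda\}}\bigr]\lesssim\lambda u(0).
\]
The Claim is proved.

Let $\lambda_0=c_1u(0)/2$. If $\lambda_0<4\eps$, we are done. Otherwise \eqref{mean} and the Claim give
\[
c_1Ru(0)\le\lambda_0R+\int_{\lambda_0}^1\nu(E_\lambda)\,d\lambda\le\tfrac12c_1Ru(0)+C,
\]
that is, $u(0)\lesssim1/R$.
\end{proof}

For $\eta$ near $1$ we have $\Lambda(\eta)\asymp1/\log(1/\eps)$, and for all other $\eta$ we have $\Lambda(\eta)\asymp L/\eta$. So the two propositions prove Theorem~\ref{main}(a).

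\section{Examples}\label{examples}

\subsection{Theorem \ref{main}(b) away from $\eta=1$}

For $n\ge2$ let
\[
\Theta(z)=\frac{z^n-2^{-n}}{1-2^{-n}z^n},\qquad t=\frac1n,\qquad f(z)=\frac{2z}n.
\]
Then $|f|=t$ on $\ZTH$, and \eqref{moeb} gives $c_\Theta(t)\ge n2^{n-1}$. If $\rho(z,\ZTH)\ge t$, then $2z$ is at distance at least $1/n$ from the $n$-th roots of unity. This implies $|(2z)^n-1|\ge1/4$, so $\eta_\Theta(t)\ge2^{-n-3}$. Taking the largest $n$ with $2^{-n-3}\ge\eta$ proves Theorem~\ref{main}(b) for $\eta\le2^{-5}$. For $\eta$ in a fixed compact subset of $(0,1)$, take $\Theta(z)=z$ and $t=\eta$.

\subsection{Theorem \ref{main}(b) near $\eta=1$}

From now on we work in the upper half plane, where
\[
p_a(z):=1-\rho(z,a)^2=\frac{4\Im z\Im a}{|z-\bar a|^2}.
\]
For a bounded measurable set $F\subset\R$ and $0<\kappa\le1$, let $f_{F,\kappa}$ be the outer function with boundary modulus $e^{-\kappa\one_F}$. Thus
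\[
\log\frac1{|f_{F,\kappa}(a)|}=\frac\kappa\pi\int_F\frac{\Im a}{|x-a|^2}\,dx.
\]
By \eqref{test}, for every non-zero $k\in K_\Theta$,
\begin{equation}\label{outer}
1-\|[f_{F,\kappa}]^{-1}\|^{-1}\gtrsim\kappa\,\|k\|_2^{-2}\int_F|k|^2\,dx.
\end{equation}

Our zeros are stacked in horizontal rows, as in Treil's example in \cite{GMN} and in \cite{NV}. Fix $n\ge1$, and put $\delta=4^{-n}$ and $t^2=1-\delta/3$. For each dyadic interval $I\subset\R$ with $|I|\ge2^{-n}$ and center $x_I$, let $a_I=x_I+i\delta|I|$.

Fix $z=x+iy$ and consider the intervals of a given length $\ell$. The one containing $x$ has $p_{a_I}(z)\le4y/(\delta\ell)$. The others contribute $\lesssim\delta y/\ell$ to $\sum p_{a_I}(z)$. So $\{a_I\}$ is a Blaschke sequence. Let $\Theta$ be its Blaschke product multiplied by $e^{iz}$.

If $y\ge2^{-n}$, the interval $I\ni x$ with $y/2<|I|\le y$ has $p_{a_I}(z)\ge8\delta/17>\delta/3$. Hence $\rho(z,\ZTH)\ge t$ forces $y<2^{-n}$, and then
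\[
1-|\Theta(z)|^2\lesssim y+\sum_{j\ge0}\bigl(\min(\delta,2^{-j}/\delta)+2^{-j}\delta\bigr)\lesssim2^{-n}.
\]
Thus $\eta_\Theta(t)\ge1-C2^{-n}$.

Let $\kappa=1/(4n+8)$. Let $F$ be $[0,1]$ with all the intervals $(x_I-\kappa|I|,x_I+\kappa|I|)$ removed. Only the intervals $I\subset[0,1]$ and $I=[0,2)$ remove anything, so $|F|\ge1-2\kappa(n+2)=1/2$. The function $f=f_{F,\kappa/6}$ satisfies $\log(1/|f(a_I)|)\le\delta/6$. Hence $|f|\ge t$ on $\ZTH$. Since $|\Theta(i)|\le1/e$, the function
\[
k(z)=\frac{1-\overline{\Theta(i)}\Theta(z)}{z+i}\in K_\Theta
\]
satisfies $|k(x)|\asymp1/|x+i|$ on $\R$. By \eqref{outer}, $c_\Theta(t)-1\gtrsim1/n$. Choosing the least $n$ with $C2^{-n}\le1-\eta$ completes the proof of Theorem~\ref{main}(b).

\subsection{Proof of Theorem \ref{rate}(b)}\label{cantor}

We place the zeros over the gaps of a Cantor set. For a related pair of measures in the two weight theory of the Hilbert transform, see \cite{LSU}.

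Let $\mathcal C_0=\{[0,1]\}$, and let $\mathcal C_{j+1}$ consist of the two outer quarters of each $I\in\mathcal C_j$. Let $E$ be the resulting Cantor set. For $I\in\mathcal C_j$, let $x_I$ be its center and $I^*$ the concentric interval of length $|I|/4$. Put
\[
\omega_j=\omega(2^{-j}),\qquad N_j=\lceil2^j\omega_j\rceil,\qquad y_j=8^{-j}/16.
\]
By concavity, $1\le2^j\omega_j\le N_j\le2^j$. Divide $I^*$ into $2N_j$ equal parts, of length $s_j\ge2y_j$. Let $Z_I$ be the set of the $2N_j$ points at height $y_j$ above their midpoints. The set $Z=\bigcup_IZ_I$ is separated in the hyperbolic metric. Write
\[
\Sigma_I=\sum_{a\in Z_I}p_a,\qquad\Sigma=\sum_I\Sigma_I,\qquad P=\sup_{a\in Z}p_a.
\]

{\it Step 1: $\Sigma\lesssim\omega(P)$.}
Fix $z=x+iy$ and $I\in\mathcal C_j$. Let $r=\min_{a\in Z_I}|z-\bar a|\ge y$, and let $P_I=4yy_j/r^2\le P(z)$. Since the points of $Z_I$ are equally spaced,
\[
\Sigma_I(z)\lesssim P_I\min(N_j,1+r/s_j).
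\]
If $P_I\le2^{-j}$, concavity gives $P_IN_j\le2\omega(P_I)$. Otherwise
\[
P_I(1+r/s_j)\le P_I+4y_j/s_j\le P_I+4\omega_j\le5\omega(P_I).
\]
Thus $\Sigma_I\lesssim\omega(P)$, and it remains to prove that $\Sigma\lesssim\sup_I\Sigma_I$.

Put $w_I=y\omega_j|I|/(|I|+|z-x_I|)^2$. We always have $w_I\lesssim\Sigma_I(z)$. The reverse inequality holds unless $z$ is within $|I|/16$ of $I^*$, and this happens for at most one $I$. So it suffices to show that $\sum w_I\lesssim\sup w_I$.

Let $\xi\in E$ be nearest to $z$, and let $D=|z-\xi|$. Let $l\ge0$ be the least integer with $4^{-l}\le D$, and put $X=y\omega_l4^{-l}/D^2$. For every $I$,
\[
|I|+|z-x_I|\gtrsim|I|+D+|x_I-\xi|.
\]
If $l=0$, then $w_{[0,1]}\lesssim X$. If $l\ge1$, then $D\asymp4^{-l}$, and for $j\le l$,
\[
\sum_{I\in\mathcal C_j}w_I\lesssim y\omega_j4^j\lesssim2^{j-l}X,
\]
because $\omega_j\le2^{l-j}\omega_l$. For $j>l$, each $J\in\mathcal C_l$ contains $2^{j-l}$ intervals $I\in\mathcal C_j$, and these satisfy $w_I\lesssim4^{l-j}w_J$. Hence $\sum_{I\in\mathcal C_j}w_I\lesssim2^{l-j}X$. Altogether $\sum w_I\lesssim X$. Since $X\lesssim w_J$ for the interval $J\in\mathcal C_l$ containing $\xi$, Step 1 is complete.

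In particular $\Sigma\lesssim1$. So $Z$ is the zero set of an interpolating Blaschke product $\Theta$, and $\sum_{a\in Z}(\Im a)\delta_a$ has Carleson norm $\lesssim1$.

{\it Step 2: $\omega_\Theta\asymp\omega$.}
We have $1-e^{-\Sigma}\le1-|\Theta|^2\le\Sigma$, so Step 1 gives $\omega_\Theta\lesssim\omega$. For the converse, let $j\ge1$ and $z=4^{-j}(-1+i)$. A zero $a$ of generation $l\ge j$ has $p_a(z)\le2^{-j}/4$. A zero of generation $l<j$ has $\Re a\ge\frac38\,4^{-l}$, and so $p_a(z)\le\frac{16}9\,4^{-j}2^l\le2^{-j}$. Thus $\rho(z,Z)\ge1-2^{-j}$. On the other hand, $\Sigma(z)\gtrsim w_{[0,4^{-j}]}\asymp\omega_j$. Hence $\omega_\Theta(2^{-j})\gtrsim\omega_j$, which suffices by monotonicity.

{\it Step 3: $\gamma_\Theta\asymp\omega^*$.}
The upper bound follows from part (a). Fix $n\ge1$ and put $S_n=\sum_{j<n}2^{j-n}\omega_j$. Since $\omega^*\le2S_n$ on $[2^{-n},2^{1-n})$, it is enough to prove that $\gamma_\Theta(2^{-n})\gtrsim S_n$.

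Let $F$ be the union of the images of $[9/32,11/32]$ under the increasing affine maps of $[0,1]$ onto the intervals of $\mathcal C_n$. Then
\[
|F\cap I|=2^{j-n}|I|/16,\qquad I\in\mathcal C_j,\ j\le n.
\]
It follows that $|F\cap J|\lesssim2^{-n}|J|^{1/2}$ for every interval $J$. If $a$ is a zero of generation $j$, then $\Re a$ is at distance at least $4^{-\min(j,n)}/32$ from $F$. Therefore
\[
\int_F\frac{\Im a}{|x-a|^2}\,dx\lesssim y_j2^{-n}8^{\min(j,n)}\lesssim2^{-n}.
\]
So $|f_{F,\kappa}|\ge1-2^{-n}$ on $Z$ for a small absolute constant $\kappa$.

Let $k$ be the orthogonal projection of $\one_F\in L^2(\R)$ onto $K_\Theta$. The Cauchy kernels at the points of $Z$ belong to $K_\Theta$. Hence, for $a\in Z$,
\[
2\pi i\,k(a)=\mathcal K(a),\qquad\text{where }\mathcal K(z)=\int_F\frac{dx}{x-z}.
\]
Let $I\in\mathcal C_j$ with $j<n$, and let $z\in I^*+iy_j$. For $x\in F$ we have $|x-\Re z|\ge|I|/8\ge2y_j$. Consequently
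\[
\Re\mathcal K'(z)\ge\frac35\int_F\frac{dx}{|x-z|^2}\gtrsim\frac{2^{j-n}}{|I|}.
\]
The row $Z_I$ splits into $N_j$ pairs $\{a,a+|I|/8\}$, and in each pair at least one point has $|k|\gtrsim2^{j-n}$. Carleson's embedding theorem gives
\[
\|k\|_2^2\gtrsim\sum_{a\in Z}(\Im a)|k(a)|^2\gtrsim\sum_{j<n}2^jN_jy_j4^{j-n}\asymp S_n|F|.
\]
Finally $\|k\|_2^2=\int_Fk\,dx$, so that
\[
\int_F|k|^2\,dx\ge\|k\|_2^4/|F|\gtrsim S_n\|k\|_2^2.
\]
By \eqref{outer}, $\gamma_\Theta(2^{-n})\gtrsim S_n$. This proves Theorem~\ref{rate}(b).\qed

When $\omega(s)=s$, Step 1 and \eqref{sp} show that $f=f_{F,\kappa}$ satisfies $(1-|f|^2)(1-|\Theta|^2)\lesssim2^{-n}$. At the same time $1-\|[f]^{-1}\|^{-2}\gtrsim S_n=n2^{-n}$. This is the sharpness announced after Theorem~\ref{area}.

\begin{thebibliography}{BNOT}

\bibitem[ACS]{ACS} S.~Axler, S.-Y.~A.~Chang, D.~Sarason, \emph{Products of Toeplitz operators}, Integral Equations Operator Theory 1 (1978), 285--309.

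\bibitem[BNOT]{BNOT} A.~Borichev, A.~Nicolau, M.~Ouna\"ies, P.~J.~Thomas, \emph{Sharp invertibility in quotient algebras of $H^\infty$}, arXiv:2501.05143.

\bibitem[BNT]{BNT} A.~Borichev, A.~Nicolau, P.~J.~Thomas, \emph{Weak embedding property, inner functions and entropy}, Math. Ann. 368 (2017), 987--1015.

\bibitem[Ga]{Ga} J.~B.~Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.

\bibitem[GMN]{GMN} P.~Gorkin, R.~Mortini, N.~Nikolski, \emph{Norm controlled inversions and a corona theorem for $H^\infty$-quotient algebras}, J. Funct. Anal. 255 (2008), 854--876.

\bibitem[J]{J} P.~W.~Jones, \emph{Estimates for the corona problem}, J. Funct. Anal. 39 (1980), 162--181.

\bibitem[LSU]{LSU} M.~Lacey, E.~Sawyer, I.~Uriarte-Tuero, \emph{A two weight inequality for the Hilbert transform assuming an energy hypothesis}, J. Funct. Anal. 263 (2012), 305--363.

\bibitem[NTV]{NTV} F.~Nazarov, S.~Treil, A.~Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. 12 (1999), 909--928.

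\bibitem[NV]{NV} N.~Nikolski, V.~Vasyunin, \emph{Invertibility threshold for $H^\infty$ trace algebras, and effective matrix inversions}, arXiv:1010.6090.

\bibitem[RS]{RS} R.~Rahm, S.~Spencer, \emph{Entropy bumps and another sufficient condition for the two-weight boundedness of sparse operators}, arXiv:1609.08214.

\bibitem[S]{S} D.~Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. 127 (1967), 179--203.

\bibitem[U]{U} A.~Uchiyama, \emph{The construction of certain BMO functions and the corona problem}, Pacific J. Math. 99 (1982), 183--204.

\bibitem[Z]{Z} D.~Zheng, \emph{The distribution function inequality and products of Toeplitz operators and Hankel operators}, J. Funct. Anal. 138 (1996), 477--501.

\end{thebibliography}

\end{document}
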